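\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Cyc}{\operatorname{Cyc}}
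\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\title[Stable deformation theory of objects]
{Stable deformation theory of objects in smooth and proper DG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add finitely many shifts of a generator to an object of a smooth and
proper DG category. The noncommutative DG deformation space of the sum turns
out to be classical, and flat over the base of every infinitesimal
deformation of the category. In characteristic zero it carries a trace
exactly over the Hodge locus. We deduce a stable semiregularity theorem with
no semiregularity hypothesis: the Hodge locus is the limit of the
scheme-theoretic images of the deformation spaces of the multiples of one
fixed object.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

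\subsection{}
Let $\cX$ be a formal deformation of a smooth proper variety $X_0$ over a
field $k$ of characteristic zero, and let $F$ be a perfect complex on $X_0$.
Over which part of the base does $F$ deform together with $X_0$? Hodge theory
gives a necessary condition: the horizontal lift of $\ch(F)$ must stay in the
Hodge filtration. This condition defines the {\it Hodge locus} of $F$. It is
also sufficient if $F$ is {\it semiregular}, that is, if the natural map
$$\Ext^2(F,F)\to \bigoplus_p H^{p+2}(X_0,\Omega^p)$$
is injective ([Bl],[BuFl],[Pr]; see [Pe] for an equivariant and
noncommutative version). A general $F$ has further obstructions, which Hodge
theory does not see.

Lunts and Orlov [LO] (see also [ELO]) allow the base of a deformation to be an
associative DG algebra. For a simple object $E$ they show, under finiteness
assumptions, that the universal base is the dual $\hat S$ of the bar
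construction of $\End(E)$. The DG algebra $\hat S$ often has cohomology in
infinitely many degrees. Thus the DG deformation space is in general very
different from the classical one, which is given by $H^0(\hat S)$.

\subsection{}
We show that the higher cohomology of $\hat S$ and the extra obstructions are
both unstable phenomena.

Let $\cA$ be a smooth and proper DG algebra over a commutative artinian local
ring $A$, with special fiber $\cA_0$. Let $F$ be any perfect $\cA_0$-module
and $G$ a generator of $\Perf(\cA_0)$. Put
$$E=F\oplus G[-r]\oplus G[-r-1]\oplus\dots\oplus G[-s],$$
where $r\ll0\ll s$ and $s-r$ is odd. Then $[E]=[F]$ in the Grothendieck group.
The numbers $r,s$ are chosen once, in terms of the special fiber. They do not
depend on the direction or on the order of the deformation $\cA$.

The construction of [LO], applied to the positive part of $\End(E)$ and
corrected by a curvature term, gives a DG algebra $\hat S$ over $A$. The object
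$E$ deforms over the complete local algebra $\hat R=H^0(\hat S)$. Our first
result (Theorem 5.3) holds in any characteristic, including mixed. It says that
$$H^i(\hat S)=0\ \text{ for } i\neq0,\qquad
\text{and $\hat R$ is faithfully flat over $A$.}$$
So the noncommutative deformation space of $E$ is classical, and over it $E$
follows {\it every} infinitesimal deformation of the category. Even the Hodge
obstruction is absent.

The Hodge obstruction returns when one asks for a trace. Suppose that the
characteristic is zero, and let $I(F)\subset A$ be the ideal of the Hodge
locus. Our second result (Theorem 8.1) gives the formula
$$I(F)=A\cap\overline{[\hat R,\hat R]},$$
where the bar denotes the closed linear span of the commutators. It also shows
that traces on $\hat R$ are unobstructed along the Hodge locus.

Invariant theory turns this into a statement about ordinary commutative
deformations (Theorem 8.2). We state it here for a formal family $\cX$ over a
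complete local ring $(A,\m)$. Let $I_N\subset A$ be the ideal of the
scheme-theoretic image of the deformation space of $E^{\oplus N}$. Then for
every $n$
$$I(F)\subset I_N\subset I(F)+\m^n\qquad\text{for all } N\gg0$$
(Theorem 9.1). For a semiregular object one has $I_1=I(F)$. Thus every object
has a stabilization which behaves like a semiregular one in the limit
$N\to\infty$.

We do not prove the variational Hodge conjecture: the number $N$ depends on
$n$. Example 9.3 shows that this dependence cannot be removed from our theorem.

\subsection{}
The closest earlier results concern classes rather than objects. Bloch, Esnault
and Kerz [BEK] and Morrow [Mo] lift classes in $K_0\otimes\mathbb Q$ to all
orders along a projective family over $k[[t]]$, provided that the Hodge
condition holds and $k$ is algebraic over $\mathbb Q$. For other fields [BEK]
assume a Chow--K\"unneth decomposition, and modify the class by a homologically
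trivial one. These authors need no extension of the base, while we do. On the
other hand, we deform the multiples of a fixed object, we allow any field of
characteristic zero and any base, we include nonalgebraic and noncommutative
deformations, and we recover the scheme structure of the Hodge locus.

Several of our tools are borrowed. Shifted copies of an object are used to
remove obstructions in [LoVdB]; see also [BKP]. Iterating that method enlarges
the object at each order. Iterated universal extensions appear in
noncommutative deformation theory in [Kaw]. The interpretation of
semiregularity through cyclic homology is due to Pridham [Pr], and curved
algebras were brought into the subject in [BLM]. Our Section 7 is a variant of
their results. The description of cyclic chains as traces on the dual of a bar
construction is Quillen's [Q]. The passage from traces to large matrices is the
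idea behind the Loday--Quillen--Tsygan theorem ([Lo], Chapter 10) and behind
[BeRa]. The new ingredients are the vanishing theorem of Section 5 and the
comparison of cyclic complexes in Section 6 which it makes possible.

\subsection{}
The paper has three parts. Part 1 collects the facts that we need about
complexes of free modules, and describes deformations by a Maurer--Cartan
equation with curvature. In Part 2 we define $\hat S$ and prove the vanishing
and flatness theorem. In Part 3 we compute the obstruction to the existence of
a trace on $\hat R$, identify it with the Hodge obstruction, and prove the main
theorem. The last section treats families of varieties.

\part{Preliminaries}

\section{Artinian algebras and complexes of free modules}

Let $A$ be a commutative artinian local ring with maximal ideal $\m$ and
residue field $k$. Fix $\nu\geq2$ such that $\m^\nu=0$. In Parts 1 and 2 the
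ring $A$ need not contain a field.

The symbol $\otimes$ stands for $\otimes_A$, and the subscript $0$ denotes
reduction to $k$. Differentials have degree $1$ and complexes may be unbounded.
Modules are right modules unless we say otherwise.

\begin{defi} An artinian $A$-algebra is an associative unital $A$-algebra $R$
which is finitely generated as an $A$-module and has a nilpotent ideal
$\m_R\supset\m R$ with $R/\m_R=k$.
\end{defi}

If $K$ is a free $R$-module, then any lift of a basis of $K_0=K/K\m_R$ is a
basis of $K$. Products and direct summands of free $A$-modules are free. The
tensor product with a finitely generated $A$-module commutes with products.

\begin{lemma} Let $K$ be a complex of free modules over an artinian $A$-algebra
$R$. Then $K=K'\oplus K''$, where $K'$ is contractible and $K''$ is a complex
of free modules such that $K''_0=H(K_0)$ has zero differential.
\end{lemma}

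\begin{proof} In each $K_0^i$ choose a complement to the cocycles and lift a
basis of it to $K^i$. These lifts and their differentials are linearly
independent modulo $\m_R$. So they form part of a basis of $K$, and they span a
contractible subcomplex $K'$. The sequence $0\to K'\to K\to K/K'\to0$ splits in
each degree. Since $K'$ is contractible, it splits as a sequence of complexes.
\end{proof}

\begin{cor} Let $f:K\to L$ be a morphism of complexes of free $A$-modules.
Assume that the cone of $f_0$ has cohomology only in negative degrees. Then
$H^1(K\otimes M)\to H^1(L\otimes M)$ is an isomorphism for every $A$-module
$M$.
\end{cor}

\begin{proof} By the lemma the cone of $f$ is homotopy equivalent to a complex
which lives in negative degrees.
\end{proof}

\section{Deformations and curvature}

\subsection{Smooth and proper DG algebras}
We fix a cofibrant DG algebra $\cA$ over $A$ which is not acyclic. In
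particular $\cA$ is free as a graded $A$-module. We assume that $\cA$ is
{\it proper} (perfect as a complex of $A$-modules) and {\it smooth} (perfect as
a bimodule). Then $\cA_0$ is smooth and proper over $k$, and perfect
$\cA_0$-modules have finite dimensional total cohomology and $\Ext$ groups. A
{\it generator} of $\Perf(\cA_0)$ is an object which lies in no proper thick
subcategory.

\begin{example} Let $\cX$ be a smooth and proper scheme over $A$. Then there is
a DG algebra $\cA$ as above and an equivalence $\Perf(\cX)\simeq\Perf(\cA)$
which is compatible with base change ([ToVa], Section 3.5).
\end{example}

\begin{defi} Let $E\in\Perf(\cA_0)$ and let $R$ be an artinian $A$-algebra. An
$R$-deformation of $E$ is a perfect $\cA\otimes R$-module $S$ together with an
isomorphism $S\stackrel{\bL}{\otimes}_Rk\simeq E$ in $D(\cA_0)$.
\end{defi}

\subsection{The Maurer--Cartan equation}

\begin{defi} A graded lift of $E$ is a free graded $\cA$-module $P$ with a map
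$\nabla:P\to P$ of degree $1$ which satisfies the Leibniz rule, such that
$(P_0,\nabla_0)$ is a semi-free DG module representing $E$.
\end{defi}

Graded lifts exist: take a semi-free resolution of $E$ and lift the values of
its differential on a basis. Put
$$\cC=\End_{\cA}(P),\qquad d=[\nabla,\cdot],\qquad h=\nabla^2.$$
The graded $A$-module $\cC$ is a product of shifts of $P$. So it is free,
$\cC_0$ is the DG algebra $\End(P_0)$, and $H(\cC_0)=\Ext(E,E)$. We have
$$h\in\m\cC^2,\qquad dh=0,\qquad d^2=[h,\cdot].$$
Thus $\cC$ is a curved DG algebra with the curvature $h$.

\begin{prop} a) Suppose that $x\in\cC^1\otimes\m_R$ satisfies the equation
\begin{equation}\label{MC}
h+dx+x^2=0.
\end{equation}
Then $S=(P\otimes R,\nabla+x)$ is an $R$-deformation of $E$.

b) Every $R$-deformation of $E$ is obtained in this way from some graded lift.
\end{prop}

\begin{proof} a) The equation says that $(\nabla+x)^2=0$. By Lemma 2.2 the
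complex of $R$-modules $S$ is homotopy equivalent to a bounded complex of free
modules of finite rank. Hence $S\stackrel{\bL}{\otimes}_Rk=P_0$, and $S$ is
perfect over $R$. Since $\cA$ is smooth, the module
$S=S\stackrel{\bL}{\otimes}_{\cA}\cA$ lies in the thick subcategory generated
by $S\stackrel{\bL}{\otimes}_A\cA$. The latter is induced from a perfect
$R$-module. So $S$ is perfect over $\cA\otimes R$.

b) We may assume that $S$ is semi-free. Let $P$ be a graded lift of the
semi-free module $S\otimes_Rk$. Then $S=P\otimes R$ as a graded module, and we
take $x=d_S-\nabla$.
\end{proof}

\subsection{The positive part}
The next construction follows Keller's Lemma 9.5 in [LO]. Let $E\neq0$. Choose
a complement $V_0$ to $d\cC_0^0$ in $\cC_0^1$ and lift it to a direct summand
$V\subset\cC^1$.

\begin{defi} The positive part of $\cC$ is the curved DG subalgebra
$$\cD=A\cdot1\oplus\overline{\cD},\qquad \overline{\cD}=V\oplus\cC^{\geq2}.$$
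\end{defi}

We call a $\cD_0$-bimodule {\it trivial} if $\overline{\cD}_0$ acts on it by
zero.

\begin{lemma} The $\cD_0$-bimodule $L=\cC_0/\cD_0$ has a finite filtration
whose subquotients are quasi-isomorphic to trivial bimodules concentrated in
degrees $\leq0$.
\end{lemma}

\begin{proof} We have $L^{\geq2}=0$, $L^1=dL^0$, and $H^j(L)=0$ for $j\ll0$.
Choose a complement $U^j$ to $dL^{j-1}$ in $L^j$ and put
$L_{(j)}=U^j\oplus L^{>j}$. This is a DG subbimodule, because
$\overline{\cD}_0$ lives in positive degrees. Its cohomology is
$H^{\geq j}(L)$. Hence $L/L_{(j)}$ is acyclic for $j\ll0$, and $L_{(1)}=0$. The
quotient $L_{(j)}/L_{(j+1)}$ is the two-term complex $U^j\to dL^j$. Any
projection of $U^j$ onto the kernel of this map gives a quasi-isomorphism of
bimodules $L_{(j)}/L_{(j+1)}\to H^j(L)[-j]$.
\end{proof}

\part{The noncommutative deformation space}

\section{The bar construction}

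\subsection{The algebras $\hat S$ and $\hat R$}
The bar construction of $\cD$ is the tensor coalgebra
$$B\cD=\bigoplus_{n\geq0}(\overline{\cD}[1])^{\otimes n}$$
with the differential $b=b_0+b_1+b_2$. Here $b_0$ inserts $h$ in all possible
places, $b_1$ applies $d$ to a letter, and $b_2$ multiplies two adjacent
letters. This is a complex of free $A$-modules in degrees $\geq0$, with
$(B\cD)^0=\bigoplus_nV^{\otimes n}$. We choose the signs so that for $v_i\in V$
\begin{equation}\label{bar}
b[v_1|\dots|v_n]=\sum_{i=0}^n[\dots|v_i|h|v_{i+1}|\dots]
+\sum_{i=1}^n[\dots|dv_i|\dots]+\sum_{i=1}^{n-1}[\dots|v_iv_{i+1}|\dots].
\end{equation}

\begin{defi} Put $\hat S=\Hom_A(B\cD,A)$ and $\hat R=H^0(\hat S)$.
\end{defi}

Choose bases $(v_\alpha)$ of $V$ and $(e_\beta)$ of $\cC^2$. Then $\hat S^0$ is
the algebra $A\langle\langle x_\alpha\rangle\rangle$ of arbitrary linear
combinations of words in the dual variables $x_\alpha$. We give it the product
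topology. Define elements $f_\beta\in\hat S^0$ by
$$x=\sum_\alpha v_\alpha\otimes x_\alpha,\qquad
h+dx+x^2=\sum_\beta e_\beta\otimes f_\beta.$$

\begin{lemma} The algebra $\hat R$ is the quotient of
$A\langle\langle x_\alpha\rangle\rangle$ by the closed ideal generated by the
$f_\beta$. It is the inverse limit of its quotients $R$ by proper open ideals.
These are artinian $A$-algebras, and $x$ defines a compatible system of
$R$-deformations of $E$.
\end{lemma}

\begin{proof} The module $(B\cD)^1$ has the basis $[w|e_\beta|w']$, where
$w,w'$ are words in the $v_\alpha$. By \eqref{bar} the map dual to $b$ sends
the corresponding functional to $wf_\beta w'$. Its image is closed, since a
product of copies of $A$ is linearly compact. This proves the first assertion.
The open ideals form a basis of neighborhoods of zero, and each of them
contains all but finitely many words. So the quotients $R$ are artinian, the
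image of $x$ lies in $V\otimes\m_R$, and Proposition 3.4a) applies.
\end{proof}

Note that any solution of \eqref{MC} can be moved into $V\otimes\m_R$ by
conjugating $\nabla+x$ with an element of $1+\cC^0\otimes\m_R$ (use induction
on the powers of $\m_R$). It is then induced by a homomorphism $\hat R\to R$.
For this reason we regard $\hat R$ as the noncommutative deformation space of
$E$.

\subsection{Twisted tensor products}
Let $T$ be a DG algebra over $k$ with $T^{<0}=0$ and $T^0=k$. Let $K$ be a
right DG $BT$-comodule and $L$ a left DG $T$-module. As in [LO], Section 12, we
have the twisted tensor product $K\otimes_\tau L$. For $K=BT$ the twisting term
in its differential is
$$[a_1|\dots|a_n]\otimes l\mapsto\pm[a_1|\dots|a_{n-1}]\otimes a_nl.$$
The complex $BT\otimes_\tau T$ is quasi-isomorphic to $k$. Since $BT$ lives in
degrees $\geq0$, the space $Z=H^0(BT)$ is a DG subcoalgebra of $BT$.

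\begin{lemma} a) $H^1(Z\otimes_\tau T)=0$.

b) If $H^j(Z\otimes_\tau T)=0$ for all $j\geq2$, then $H^i(BT)=0$ for all
$i\neq0$.
\end{lemma}

\begin{proof} Put $K=BT/Z$. Then $H^0(K)=0$ and $H^i(K)=H^i(BT)$ for $i>0$. The
connecting map
$$H^i(K\otimes_\tau T)\to H^{i+1}(Z\otimes_\tau T)$$
is surjective for $i=0$ and bijective for $i>0$. The filtration of
$K\otimes_\tau T$ by the subcomplexes $K\otimes T^{\geq p}$ is finite in each
degree. Its spectral sequence has $E_1^{pq}=H^q(K)\otimes T^p$. In particular
$H^0(K\otimes_\tau T)=0$, which gives a).

Suppose that $K$ is not acyclic, and let $i>0$ be the least degree with
$H^i(K)\neq0$. The spectral sequence gives
$$H^i(K\otimes_\tau T)=\Ker\big(H^i(K)\to H^i(K)\otimes T^1\big).$$
This is the common kernel of the operators $\partial_\lambda$,
$\lambda\in(T^1)^*$, where $\partial_\lambda$ removes the last letter of a word
and evaluates $\lambda$ on its component of degree $1$. These operators shorten
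words. So a given nonzero class in $H^i(K)$ is killed by all sufficiently long
products of them. A longest product which does not kill it produces a nonzero
element of the common kernel. Therefore $H^{i+1}(Z\otimes_\tau T)\neq0$. This
proves b).
\end{proof}

\section{Vanishing theorem and flatness}

\subsection{Modules with a gap in cohomology}
Fix a generator $G$ of $\Perf(\cA_0)$. For any $Y\in D(\cA_0)$ put
$H^i_G(Y)=\Hom(G,Y[i])$.

\begin{lemma} There is an integer $g\geq0$, depending only on the DG algebra
$\bR\End(G)$, with the following property. If $Y\in D(\cA_0)$ and $H^i_G(Y)=0$
for $c-g\leq i\leq c$, then $Y\simeq Y'\oplus Y''$, where $H^i_G(Y')=0$ for
$i\geq c-g$ and $H^i_G(Y'')=0$ for $i\leq c$.
\end{lemma}

\begin{proof} Put $\Lambda=\bR\End(G)$. The functor $\bR\Hom(G,\cdot)$
identifies $D(\cA_0)$ with $D(\Lambda)$ ([Ke1]), and $H^i_G$ with the usual
cohomology. So we regard $Y$ as a $\Lambda$-module. The DG algebra $\Lambda$ is
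smooth and proper. By a theorem of To\"en and Vaqui\'e ([ToVa], Section 2) it
is therefore a retract, in the homotopy category of DG algebras, of a cofibrant
DG algebra $\Lambda'$ with finitely many homogeneous generators. Let $g$ bound
the absolute values of their degrees. The composition of the restriction
functors
$$D(\Lambda)\to D(\Lambda')\to D(\Lambda)$$
is isomorphic to the identity, and both functors preserve cohomology. So it is
enough to split $Y$ in $D(\Lambda')$.

Write the complex $Y$ as $H\oplus K$, where $H$ has zero differential and $K$
is contractible. The endomorphisms which preserve $H$ form a quasi-isomorphic
DG subalgebra of $\End_k(Y)$. Since $\Lambda'$ is cofibrant, its action on $Y$
is homotopic to an action through this subalgebra. Homotopic actions define
isomorphic objects of $D(\Lambda')$. For the new action $H$ is a
quasi-isomorphic DG submodule of $Y$. Now $H=H^{<c-g}\oplus H^{>c}$, and the
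generators of $\Lambda'$ change degrees by at most $g$. Hence both summands are
DG submodules.
\end{proof}

\subsection{Stabilization}
For $r\leq s$ let $\langle G\rangle^{[r,s]}$ be the smallest strictly full
subcategory of $\Perf(\cA_0)$ which contains $G[-i]$ for $r\leq i\leq s$ and is
closed under extensions and direct summands. The union of these subcategories
is thick, so it is the whole of $\Perf(\cA_0)$.

\begin{defi} A stabilization of $F\in\Perf(\cA_0)$ is an object
$$E=F\oplus\bigoplus_{i=r}^sG[-i],$$
where $F\in\langle G\rangle^{[r,s]}$, and $s-r$ is odd and at least $g$.
\end{defi}

Every $F$ has a stabilization, and this notion involves only the special fiber.
A stabilization $E$ is a generator, it lies in $\langle G\rangle^{[r,s]}$, and
$[E]=[F]$ in $K_0(\cA_0)$.

\begin{theo} Let $E$ be a stabilization of an object of $\Perf(\cA_0)$. Form
$\cD$, $\hat S$ and $\hat R$ from any graded lift $P$ of $E$. Then

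a) $H^i(B\cD_0)=0$ for $i\neq0$;

b) $H^i(\hat S)=0$ for $i\neq0$;

c) $\hat R$ is faithfully flat over $A$, and $\hat R\otimes k=H^0(\hat S_0)$.
\end{theo}

\begin{proof} Assume a). By Lemma 2.2 the complex $B\cD$ is the direct sum of a
contractible complex and a nonzero free module in degree $0$. Dualizing we
obtain b) and c). It remains to prove a). We will apply Lemma 4.3 to $T=\cD_0$.

\medskip

\noindent{\bf The universal extension.} The DG algebra $T\subset\End(P_0)$ acts
on $P_0$ from the left. Consider the DG $\cA_0$-module
$$Y=Z\otimes_\tau P_0,\qquad Z=H^0(BT).$$
Let $Z_n\subset Z$ consist of the combinations of words of length $\leq n$.
Then $Y$ is the union of the DG submodules $Y_n=Z_n\otimes_\tau P_0$, and each
$Y_n/Y_{n-1}$ is a direct sum of copies of $P_0$. Since $E$ is compact, the map
$Z\otimes_\tau\cC_0\to\Hom(P_0,Y)$ is a quasi-isomorphism.

The same filtration and Lemma 3.6 show that $Z\otimes_\tau(\cC_0/T)$ has no
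cohomology in positive degrees. Therefore the map
\begin{equation}\label{ext}
H^j(Z\otimes_\tau T)\to\Ext^j(E,Y)
\end{equation}
is surjective for $j=1$ and bijective for $j\geq2$. By Lemma 4.3a) we get
$\Ext^1(E,Y)=0$.

\medskip

\noindent{\bf Splitting.} The objects $G[-i]$, $r\leq i\leq s$, are summands of
$E$. So the last equality implies that
$$H^i_G(Y)=0\quad\text{for } r+1\leq i\leq s+1.$$
Lemma 5.1 with $c=s+1$ gives $Y\simeq Y'\oplus Y''$, where $H^i_G(Y')=0$ for
$i\geq r+1$ and $H^i_G(Y'')=0$ for $i\leq s+1$. Since
$E\in\langle G\rangle^{[r,s]}$, it follows that
$$\Ext^j(E,Y')=0\ \text{ for } j\geq1,\qquad
\Ext^j(E,Y'')=0\ \text{ for } j\leq1.$$

\medskip

\noindent{\bf The upper summand is zero.} The module $Y$ is semi-free, and
$\Hom(Y,Y'')$ is the inverse limit of the complexes $\Hom(Y_n,Y'')$. The maps
in this tower are surjective. Their kernels are products of copies of
$\Hom(P_0,Y'')$, which has no cohomology in degrees $\leq1$. Hence there are no
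nonzero morphisms from $Y$ to $Y''$ in $D(\cA_0)$. But $Y''$ is a direct
summand of $Y$. So $Y''=0$.

We conclude that $\Ext^j(E,Y)=0$ for all $j\geq1$. Now a) follows from
\eqref{ext} and Lemma 4.3b).
\end{proof}

\part{Traces and Hodge loci}

From now on $k$ has characteristic zero and $A$ is a $k$-algebra.

\section{Cyclic complexes}

\subsection{Definitions}
Let $P\neq0$ be a graded lift of a perfect $\cA_0$-module. Denote by $\cT$ the
curved DG category whose objects are $\cA$ and $P$ and whose morphisms are the
graded $\cA$-linear maps. It contains $\cA$ and $\cC$ as full subcategories.
Let $\cB$ be one of $\cA,\cC,\cD,\cT$.

The normalized Hochschild complex $C(\cB)$ over $A$ consists of finite sums of
chains $a_0[a_1|\dots|a_n]$. It has the differential $b=b_0+b_1+b_2$, where
$b_0$ inserts the curvature, and the Connes operator $\sB$; see [GeJo]. Let $u$
be a variable of degree $2$. We use the differential $b+u\sB$ and put
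$$CC(\cB)=C(\cB)((u))/uC(\cB)[[u]],$$
$$HP_i(\cB)=H^{-i}\big(C(\cB)((u))\big),\qquad
HC_i(\cB)=H^{-i}\big(CC(\cB)\big).$$
Multiplication by $u$ gives a map $HP_0(\cB)\to HC_{-2}(\cB)$. Its kernel is
the image of negative cyclic homology, that is, the zeroth step of the Hodge
filtration.

We also need the reduced Connes complex $\Cyc(\cB)$. It is spanned by the
cyclic words $(a_1,\dots,a_n)$, $n\geq1$, of composable morphisms. Such a word
has degree $\sum(\deg a_i-1)$. Words are taken up to rotation, with Koszul
signs, and a word which contains an identity is zero. The differential $b$ is
given by the same three operations, applied around the circle. Thus
$$\Cyc(\cD)=\bigoplus_{n\geq1}
\big((\overline{\cD}[1])^{\otimes n}\big)_{\mathbb Z/n}.$$
The word $(h)$ is a cocycle of degree $1$, because $dh=0$ and $(h,h)=-(h,h)$.

The complexes $CC(\cB)$ and $\Cyc(\cB)$ consist of free $A$-modules. Their
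reductions are the corresponding complexes of the ordinary DG category $\cB_0$.
There is a morphism
$$\pi:CC(\cB)[1]\to\Cyc(\cB),$$
which takes the coefficient of $u^0$ and sends $a_0[a_1|\dots|a_n]$ to
$\pm(a_0,\dots,a_n)$. The following lemma is standard (compare [Lo], Section
2.2).

\begin{lemma} The cone of $\pi_0$ has cohomology only in negative degrees.
\end{lemma}

\begin{proof} The chains $1\cdot u^{-i}$ span a subcomplex of $CC(\cB_0)$ which
lives in degrees $\leq0$ and is killed by $\pi_0$. It suffices to show that the
quotient by this subcomplex maps quasi-isomorphically to $\Cyc(\cB_0)[-1]$.
Filter both by the number $n$ of letters which are not scalars. The $n$-th
subquotient of the source is the periodic complex computing the homology of
$\mathbb Z/n$ with coefficients in words of length $n$. The $n$-th subquotient
of the target is the complex of coinvariants. In characteristic zero these are
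quasi-isomorphic.
\end{proof}

We will use two known theorems.

\medskip

\noindent{\bf Morita invariance} ([Ke2]). An embedding of a full DG subcategory
which induces an equivalence of derived categories induces isomorphisms on $HC$
and $HP$. This applies to $\cA_0\subset\cT_0$. It applies to
$\cC_0\subset\cT_0$ if $P_0$ is a generator.

\medskip

\noindent{\bf Degeneration} ([Kal]; [Ma] for a general base). The Hochschild
homology of a smooth and proper DG algebra over a commutative $\mathbb
Q$-algebra is finitely generated and projective, and its Hodge-to-de Rham
spectral sequence degenerates. Hence the $A$-modules $HC_i(\cA)$ are free of
finite rank. By Lemma 2.2 the complex $CC(\cA)$ is homotopy equivalent to a
bounded above complex of free modules, and therefore to its cohomology.

\subsection{Comparison with the positive part}

\begin{prop} Assume that $H^i(B\cD_0)=0$ for $i\neq0$. Then the complex
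$\Cyc(\cC_0)/\Cyc(\cD_0)$ has cohomology only in negative degrees.
\end{prop}

\begin{proof} Given DG $\cD_0$-bimodules $L_1,\dots,L_p$, put
$$W(L_1,\dots,L_p)=L_1[1]\otimes B\cD_0\otimes\dots\otimes L_p[1]\otimes B\cD_0.$$
We place the factors on a circle. The differential is that of the tensor
product, plus the terms in which the first or the last letter of a factor
$B\cD_0$ acts on the neighboring bimodule. The functor $W$ is exact in each
variable. Filtering by the number of letters we see that $W$ is acyclic as soon
as one of the $L_i$ is. So $W$ preserves quasi-isomorphisms.

If all $L_i$ are trivial and live in degrees $\leq0$, then $W$ is an ordinary
tensor product of complexes. By our assumption its cohomology lies in degrees
$\leq-p$. By Lemma 3.6 the same is true of $W(L,\dots,L)$ for $L=\cC_0/\cD_0$.

The words with at most $p$ letters outside $\cD_0$ span a subcomplex $\Phi_p$
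of $\Cyc(\cC_0)$. These subcomplexes exhaust $\Cyc(\cC_0)$, and
$\Phi_0=\Cyc(\cD_0)$. Multiplying two letters outside $\cD_0$ lowers $p$. Hence
for $p\geq1$
$$\Phi_p/\Phi_{p-1}=W(L,\dots,L)_{\mathbb Z/p}.$$
This is a direct summand of $W(L,\dots,L)$, so its cohomology lies in degrees
$\leq-p$.
\end{proof}

\begin{cor} Let $M$ be an $A$-module.

a) The maps $CC(\cA)\to CC(\cT)\to\Cyc(\cT)[-1]$ induce an isomorphism
$$HC_{-2}(\cA)\otimes M\simeq H^1(\Cyc(\cT)\otimes M).$$

b) If $P$ is a graded lift of a stabilization, then the natural map
$$H^1(\Cyc(\cD)\otimes M)\to H^1(\Cyc(\cT)\otimes M)$$
is an isomorphism.
\end{cor}

\begin{proof} Part a) follows from degeneration, Morita invariance, Lemma 6.1
and Corollary 2.3. In b) the module $P_0$ is a generator, so the last three of
these results also give $H^1(\Cyc(\cC)\otimes M)=H^1(\Cyc(\cT)\otimes M)$.
Finally, Theorem 5.3a) and Proposition 6.2 allow us to apply Corollary 2.3 to
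the embedding $\Cyc(\cD)\subset\Cyc(\cC)$.
\end{proof}

\section{The class of the curvature}

\subsection{The Hodge ideal}
Let us form the normalized Hochschild complex of $\cB$ over $k$ instead of $A$.
The $\m$-adic filtrations of the tensor factors induce a decreasing filtration
on it. Let $C'(\cB)$ be the quotient by the $\nu$-th step of this filtration.
We have maps
$$C(\cB_0)\longleftarrow C'(\cB)\longrightarrow C(\cB),$$
which commute with $b$ and $\sB$.

\begin{lemma} The map $C'(\cB)((u))\to C(\cB_0)((u))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof} This is Goodwillie's argument [Go]. The kernel of
$C'(\cB)\to C(\cB_0)$ has a finite filtration. Its subquotients are the
components of weights $j=1,\dots,\nu-1$ in the Hochschild complex over $k$ of
the DG category $\cB_0\otimes_k\operatorname{gr}A$. (The curvature term
disappears, as it raises the filtration.) The Euler derivation of
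$\operatorname{gr}A$ acts on such a component as multiplication by $j$. On the
other hand, derivations act by zero on periodic cyclic homology ([Go],[Ge]). So
the periodic complex of each component is acyclic.
\end{proof}

The lemma gives a map $HP_0(\cB_0)\to HP_0(\cB)$, natural in $\cB$. We call it
the {\it horizontal lift}. Recall the Chern character
$\ch:K_0(\cA_0)\to HP_0(\cA_0)$. If $P$ is a graded lift of $F$, then the image
of $\ch(F)$ in $HP_0(\cT_0)$ is the class of the chain $1_{P_0}$.

\begin{defi} For $F\in\Perf(\cA_0)$ let $\sigma(F)\in HC_{-2}(\cA)$ be the
image of the horizontal lift of $\ch(F)$. The Hodge ideal $I(F)\subset A$ is
generated by the coordinates of $\sigma(F)$ in a basis of the free module
$HC_{-2}(\cA)$.
\end{defi}

The class $\sigma(F)$ depends additively on $[F]\in K_0(\cA_0)$, and it
vanishes modulo $\m$. Thus $I(F)\subset\m$, and $I(E^{\oplus N})=I(F)$ for any
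stabilization $E$ of $F$ and any $N\geq1$. For an element $\mu$ of an
$A$-module, $\sigma(F)\otimes\mu=0$ if and only if $I(F)\mu=0$.

\subsection{Curvature and Chern character}

\begin{prop} Let $P$ be a graded lift of $F$. The isomorphism of Corollary 6.3a)
takes $\sigma(F)$ to the class of $\pm(h)$.
\end{prop}

\begin{proof} Consider the algebra $U=k[\eta]$, $\deg\eta=2$, with zero
differential and with the curvature $\eta$. Filter it by the powers of $\eta$
and form $C'(U)$ as above. The proof of Lemma 7.1 shows that the surjection
$C'(U)((u))\to k((u))$ has acyclic kernel. So $1$ lifts to a cocycle
$z=\sum_i z_iu^i$ of degree $0$.

The chain $\eta^{a_0}[\eta^{a_1}|\dots|\eta^{a_n}]$, where
$a_1,\dots,a_n\geq1$, has degree $2\sum a_i-n$. Hence $z_0=1$ and
$$z_{-1}=\lambda\cdot\eta+\lambda'\cdot1[\eta|\eta],\qquad \lambda,\lambda'\in k.$$
We have $b(1)=\pm1[\eta]$, $\sB(\eta)=\pm1[\eta]$ and $\sB(1[\eta|\eta])=0$. So
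the equation $bz_0+\sB z_{-1}=0$ gives $\lambda=\pm1$.

The homomorphism $U\to\cC$, $\eta\mapsto h$, respects the differential, the
curvature and the filtration. It takes $z$ to a cocycle in $C'(\cT)((u))$ which
lifts $1_{P_0}$. Therefore the image of $uz$ in $CC(\cT)$ represents
$\sigma(F)$. The map $\pi$ sends it to $\pm\lambda(h)\pm\lambda'(1,h,h)=\pm(h)$.
\end{proof}

By a {\it trace} on an $A$-algebra $R$ with values in an $A$-module $M$ we mean
an $A$-linear map $\theta:R\to M$ such that $\theta(ab)=\theta(ba)$. Traces on
$\hat R$ are required to be continuous for the discrete topology on $M$.

\begin{cor} Suppose that $F$ has an $R$-deformation. Then $I(F)\theta(1)=0$ for
every trace $\theta:R\to M$. In particular $I(F)R=0$ if $R$ is commutative.
\end{cor}

\begin{proof} We may assume that $F\neq0$. By Proposition 3.4b) there is a
graded lift of $F$ with a solution $x=\sum_i a_i\otimes r_i\in\cC^1\otimes\m_R$
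of \eqref{MC}. Consider the finite sum
$$y=\sum_{n\geq1}\frac1n\,\theta(x,\dots,x)
=\sum_{n\geq1}\frac1n\sum_{i_1,\dots,i_n}(a_{i_1},\dots,a_{i_n})
\otimes\theta(r_{i_1}\cdots r_{i_n})$$
in $\Cyc^0(\cT)\otimes M$. Since $\theta$ is a trace, we get
$$(h)\otimes\theta(1)+by=\sum_{n\geq0}
\theta(h+dx+x^2,\underbrace{x,\dots,x}_{n})=0.$$
By Proposition 7.3 this gives $\sigma(F)\otimes\theta(1)=0$. For a commutative
$R$ take $\theta=\operatorname{id}_R$.
\end{proof}

\section{The stable semiregularity theorem}

In this section $F$ is a perfect $\cA_0$-module, $E$ is a stabilization of $F$,
and $I=I(F)=I(E)$. We form $\cD$ and $\hat R$ from a graded lift $P$ of $E$.

\begin{theo} a) Let $M$ be an $A$-module and $\mu\in M$. A trace
$\theta:\hat R\to M$ with $\theta(1)=\mu$ exists if and only if $I\mu=0$.
Consequently $I=A\cap\overline{[\hat R,\hat R]}$.

b) Let $M\to M'$ be a surjection of $A/I$-modules and $\theta':\hat R\to M'$ a
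trace. Let $\mu\in M$ be a lift of $\theta'(1)$. Then $\theta'$ lifts to a
trace $\theta:\hat R\to M$ with $\theta(1)=\mu$.
\end{theo}

From this we will deduce our main result on commutative deformations.

\begin{theo} For every sufficiently large $N$ there exists a commutative
artinian $A$-algebra $A'$ such that

a) $E^{\oplus N}$ has an $A'$-deformation;

b) the kernel of $A\to A'$ is $I$, and $A/I$ is a direct summand of the
$A$-module $A'$.

Conversely, if $E^{\oplus N}$ has a deformation over a commutative artinian
$A$-algebra $A'$ for some $N\geq1$, then $IA'=0$.
\end{theo}

\begin{proof}[Proof of Theorem 8.1] A continuous $A$-linear map
$\theta:\hat S^0\to M$ is the same as an element
$$c=\sum_nc_n\in(B\cD)^0\otimes M,\qquad c_n\in V^{\otimes n}\otimes M.$$
Here $c_0=\theta(1)$. The map $\theta$ factors through $\hat R$ if and only if
$bc=0$. It is a trace if and only if each $c_n$ is invariant under rotation.

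Let $\Nm:\Cyc(\cD)\to B\cD$ send a word of length $n$ to the sum of its $n$
rotations. In characteristic zero $\Nm$ identifies $\Cyc(\cD)$ with the
invariant tensors of positive length. Formula \eqref{bar} shows that
$b\Nm=\Nm b$ on $\Cyc^0(\cD)$: both sides perform one of the three operations
at one place of the circle, and then cut the circle in all possible ways. Also
$b$ sends the empty word to $[h]=\Nm(h)$. Writing $c=\mu+\Nm(y)$ we obtain a
bijection between the traces $\hat R\to M$ and the pairs
\begin{equation}\label{pairs}
(\mu,y)\in M\times(\Cyc^0(\cD)\otimes M)\quad\text{such that}\quad
(h)\otimes\mu+by=0.
\end{equation}

By Corollary 6.3 and Proposition 7.3 there is an isomorphism
\begin{equation}\label{iso}
H^1(\Cyc(\cD)\otimes M)\simeq HC_{-2}(\cA)\otimes M,
\end{equation}
natural in $M$, which takes the class of $(h)\otimes\mu$ to
$\pm\sigma(F)\otimes\mu$. So \eqref{pairs} has a solution $y$ if and only if
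$I\mu=0$. An element $a\in A$ lies in $\overline{[\hat R,\hat R]}$ if and only
if $a\theta(1)=0$ for all traces $\theta$. By what we just proved, this holds
for $a\in I$ and fails for $a\notin I$ (take $M=A/I$ and $\mu=1$). This proves
a).

For b) let $M''=\Ker(M\to M')$, and let $(\mu',y')$ be the pair which
corresponds to $\theta'$. Choose any lift $y$ of $y'$. Then
$e=(h)\otimes\mu+by$ is a cocycle in $\Cyc^1(\cD)\otimes M''$. Its class in
$H^1(\Cyc(\cD)\otimes M)$ is zero, because $I\mu=0$. Since $HC_{-2}(\cA)$ is
free, \eqref{iso} shows that its class in $H^1(\Cyc(\cD)\otimes M'')$ is zero
as well. Write $e=by''$ with $y''\in\Cyc^0(\cD)\otimes M''$. The pair
$(\mu,y-y'')$ gives the required trace.
\end{proof}

\begin{proof}[Proof of Theorem 8.2] The last assertion is Corollary 7.4 applied
to $E^{\oplus N}$. Let us construct $A'$.

\medskip

\noindent{\bf A trace.} Put $\bar A=A/I$. By Theorem 8.1b) the augmentation
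$\hat R\to k$ lifts to a trace $\theta:\hat R\to\bar A$ with $\theta(1)=1$. Then
$\theta(w)\in\m\bar A$ for every nonempty word $w$. By continuity $\theta$ is
nonzero on only finitely many words. Let these involve the variables
$x_1,\dots,x_q$ and have length less than $\ell$.

Setting the other variables equal to zero, we regard $\theta$ as a trace on the
free algebra $\bar A\langle x_1,\dots,x_q\rangle$, and the $f_\beta$ as
elements of this algebra. Then $\theta$ vanishes on the two-sided ideal $J$
generated by the $f_\beta$.

\medskip

\noindent{\bf The algebra $A'$.} Take any $N\geq\ell\nu$. Let $Q$ be the
polynomial ring over $\bar A$ in the entries of generic $N\times N$ matrices
$X_1,\dots,X_q$, with its usual grading. Let $J_N\subset Q$ be the ideal
generated by the entries of the matrices $f(X)$, $f\in J$. Put
$$A'=Q/(J_N+Q_{>N}).$$
The constant terms of the $f_\beta$ lie in $\m\bar A$. So $A'$ is a commutative
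artinian $A$-algebra. The element $\sum_{\alpha=1}^q v_\alpha\otimes X_\alpha$
solves equation \eqref{MC} over $A'$ for the graded lift $P^{\oplus N}$ of
$E^{\oplus N}$. By Proposition 3.4a) this proves a).

\medskip

\noindent{\bf A retraction.} To prove b) we need an $A$-linear map
$\rho:A'\to\bar A$ with $\rho(1)=1$. The group $\Gamma=GL_N$ acts on $Q$ by
simultaneous conjugation. We use the fundamental theorems on invariants of
matrices [Pro], with scalars extended from $k$ to $\bar A$:

(i) the algebra $Q^\Gamma$ is generated by the elements $\tr w(X)$, where $w$
runs over the nonempty words up to rotation;

(ii) there are no relations among these generators in degrees $\leq N$;

(iii) the $Q^\Gamma$-module $\operatorname{Mat}_N(Q)^\Gamma$ is spanned by the
words $w(X)$, including the empty word.

Consider a product of nonempty words $w_1,\dots,w_j$ of total length greater
than $N$. Either some $w_i$ has length $\geq\ell$, or $j\geq\nu$. In both cases
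$\theta(w_1)\cdots\theta(w_j)=0$. So by (i) and (ii) there is a homomorphism of
$\bar A$-algebras
$$\varphi:Q^\Gamma\to\bar A,\qquad \varphi(\tr w(X))=N\theta(w),$$
which vanishes in degrees $>N$. Since $\tr(1)=N=N\theta(1)$, we have
$\varphi(\tr f(X))=N\theta(f)$ for all $f$ in the free algebra.

Let $\rho:Q\to\bar A$ be the Reynolds operator $Q\to Q^\Gamma$ followed by
$\varphi$. Then $\rho(1)=1$ and $\rho(Q_{>N})=0$. The ideal $J_N$ is spanned by
the elements $\tr(f(X)Y)$ with $f\in J$ and $Y\in\operatorname{Mat}_N(Q)$. The
Reynolds operator replaces $Y$ by an invariant matrix. By (iii) the result is a
$Q^\Gamma$-linear combination of the elements $\tr((fw)(X))$. These are killed
by $\varphi$, because $fw\in J$. Hence $\rho(J_N)=0$, and $\rho$ descends to
$A'$.
\end{proof}

\section{Families of varieties}

\subsection{Hodge loci}
Let $\cX$ be a smooth and proper scheme over the artinian ring $A$, and let
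$\cA$ be as in Example 3.1. By [Ke3], [We] and the degeneration of the
Hodge-to-de Rham spectral sequence we have
$$HP_0(\cA)=\bigoplus_pH^{2p}_{dR}(\cX/A),\qquad
HC_{-2}(\cA)=\bigoplus_pH^{2p}_{dR}(\cX/A)/\mathrm{Fil}^p.$$
By Goodwillie's theorem the periodic cyclic homology of $\cX$ over $k$ maps
isomorphically to that of $X_0$. This map factors through the isomorphism of
Lemma 7.1. So our horizontal lift is the one used in [Pr], where it is
identified with the horizontal lift in de Rham cohomology. Thus $I(F)$ is the
usual ideal of the Hodge locus of $\ch(F)$.

Now let $(A,\m)$ be a complete noetherian local $k$-algebra with residue field
$k$. Let $\cX$ be a smooth and proper formal scheme over $A$; it need not be
algebraizable. For $F\in\Perf(X_0)$ let $I(F)\subset A$ be the ideal generated
by the coordinates of the horizontal lift of $\ch(F)$ in the free module
$\bigoplus_pH^{2p}_{dR}(\cX/A)/\mathrm{Fil}^p$. Fix a stabilization $E$ of $F$
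and put
$$I_N=\bigcap\Ker(A\to A').$$
The intersection is taken over all commutative artinian local $A$-algebras $A'$
with residue field $k$ such that $E^{\oplus N}$ extends to a perfect complex on
$\cX_{A'}$. In other words, $I_N$ defines the scheme-theoretic image of the
deformation space of $E^{\oplus N}$.

\begin{theo} For every $n$ and all sufficiently large $N$ we have
$$I(F)\subset I_N\subset I(F)+\m^n.$$
The first inclusion holds for all $N\geq1$. In particular $\bigcap_NI_N=I(F)$.
\end{theo}

\begin{proof} Apply Theorem 8.2 to the restrictions of $\cX$ to the rings
$A/\m^n$. The same object $E$ serves for all $n$, because Definition 5.2
involves only $X_0$.
\end{proof}

\subsection{Two examples}
The first example shows that the stabilization is needed.

\begin{example}\rm Let $\cL$ be an ample line bundle on a K3 surface $X_0$, and
let $\cX$ be a deformation over $k[\epsilon]/(\epsilon^2)$ to which $\cL$ does
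not extend. Put $F=\cL\oplus\cL^{-1}$. Then $\ch_1(F)=0$, so $I(F)=0$. Suppose
that $F^{\oplus N}$ extends over $A'$. Since $\Ext^1(F,F)=0$, the extension is
trivial modulo $\epsilon$. The obstruction to lifting the trivial deformation to
$A'/\epsilon\m_{A'}$ is $\epsilon$ times a nonzero class. Hence
$\epsilon\in\epsilon\m_{A'}$, that is, $\epsilon=0$ in $A'$.
\end{example}

The second example shows that the limit in Theorem 9.1 need not be attained.

\begin{example}\rm Let $S$ be the variety of smooth sextics in
$\mathbb P^4_{\mathbb C}$, let $X_0$ be the Fermat sextic, and let $A$ be the
completed local ring of $S$ at $X_0$. The hyperplane $z_0=\zeta z_1$, where
$\zeta^6=-1$, cuts $X_0$ in a cone over a smooth plane sextic $C$. Blow up the
vertex in $X_0$. The strict transform of the cone is a ruled surface $\Sigma$
over $C$, whose normal bundle has degree $1-6=-5$ on a ruling. So the Gysin map
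followed by restriction is an isomorphism
$H^1(\Sigma,\mathbb Q)\to H^3(\Sigma,\mathbb Q)$. It follows that the map from
the Jacobian of $C$ to the intermediate Jacobian of $X_0$ has finite kernel.
Choose two rulings $l,l'$ of the cone such that the Abel--Jacobi image of
$l-l'$ has infinite order, and put
$$F=\cO_l\oplus\cO_{l'}[1].$$
Then $\ch(F)$ vanishes in cohomology, so $I(F)=0$.

Let $E$ be a stabilization of $F$. Suppose that $I_N=0$ for some $N$. Perfect
complexes on the fibers of the universal family form a locally geometric stack,
locally of finite type over $S$ ([ToVa]). Take a smooth chart of it at the
point $E^{\oplus N}$. Every deformation over an artinian ring is induced from
this chart. So the assumption $I_N=0$ implies that an irreducible component of
the chart through this point dominates $S$. On a resolution of this component,
the second Chern class of the universal complex is a family of homologically
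trivial $1$-cycles.

By the theorem of Green and Voisin [Gr], the Abel--Jacobi map of a very general
sextic threefold has torsion image. By Baire's theorem the normal function of
our family is therefore killed by a fixed positive integer. But its value at
$E^{\oplus N}$ is the image of $-N(l-l')$, which has infinite order. This
contradiction shows that $I_N\neq0$ for all $N$, although $\bigcap_NI_N=0$.
\end{example}

\end{document}
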